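# Weak Separability of Data Examples: Fixed Ontologies, Unique Names, and Restricted Signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A formula weakly separates positive from negative data examples if a knowledge base entails it for every positive example and for no negative one. We determine the data complexity of deciding whether such a formula exists. The problem is NExpTime-complete for the description logic $\mathcal{ALCI}$, 2ExpTime-complete for the guarded fragment and the guarded negation fragment, and undecidable for the two-variable fragment. Each lower bound holds for a fixed ontology, one positive example and one negative example. The classification is the same with and without helper symbols, and with and without the unique name assumption. This proves two conjectures of Jung, Lutz, Pulcini, and Wolter and answers their question about referring expressions and entity comparison. We also show that separability in $\mathcal{ALCI}$ over a prescribed signature and without helper symbols, whose decidability was open, is 2ExpTime-complete.

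## 1. Introduction

A user who marks some data items as positive and others as negative usually wants to know what tells them apart. The answer may be a class definition, a database query, or a description of a single entity. Suppose that the data $\mathcal D$ is incomplete and comes with an ontology $\mathcal O$. Given the knowledge base (KB) $\mathcal K=(\mathcal O,\mathcal D)$ and sets $P,N$ of examples, one then looks for a formula $\varphi$ with $\mathcal K\models\varphi(\vec a)$ for all $\vec a\in P$ and $\mathcal K\not\models\varphi(\vec b)$ for all $\vec b\in N$. This is *weak separability*. In its *projective* version, $\varphi$ may contain *helper symbols* that do not occur in $\mathcal K$.

Jung, Lutz, Pulcini, and Wolter [12] determined the combined complexity of this problem for $\mathcal{ALCI}$, the guarded fragment GF, and the guarded negation fragment GNFO. They proved it undecidable for the two-variable fragment FO². Among the questions they leave open are the following.

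- **(Q1)** They conjecture that GF and GNFO are 2ExpTime-hard already for a fixed ontology. They prove NExpTime-hardness.
- **(Q2)** Their fixed-ontology lower bound needs many positive examples. The data complexity of referring expression existence and entity distinguishability, which have only one, is left open even for $\mathcal{ALCI}$.
- **(Q3)** They do not make the unique name assumption (UNA). They conjecture that GF and GNFO remain 2ExpTime-complete if it is made.
- **(Q4)** When the signature of $\varphi$ is prescribed, only the projective problem has been solved [13].

The next example shows why the last two questions do not reduce to the known cases.

**Example 1.** Let $P=\{a\}$ and $N=\{b\}$.

(1) Let $\mathcal O=\emptyset$. For $\mathcal D=\{R(a,c),R(b,b)\}$, the formula $\exists y(R(x,y)\wedge x\neq y)$ separates under the UNA, while no formula does without it. For $\mathcal D=\{R(a,c),S(a,c'),R(b,d),S(b,d)\}$, a first-order formula can separate under the UNA by using $c\ne c'$. By Theorem 13 below, no formula of GF or GNFO can.

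(2) Adapting an example from [12], let $\mathcal D=\{R(a,a),R(b,c)\}$ and $\mathcal O=\{\top\sqsubseteq\exists R.\top\}$. The concept $X\to\exists R.X$ separates, and the helper symbol $X$ can be replaced by $\forall R^-.\bot$. If we add $\top\sqsubseteq\exists R^-.\top$ to $\mathcal O$, then all elements satisfy the same concepts over $\{R\}$, and a helper symbol is indispensable. ▲

Our first result settles (Q1) to (Q3).

**Theorem 2.** *Let $\mathcal L$ be the language of both the ontology and the separating formula. Consider any of separability, definability, referring expression existence, and entity distinguishability, projective or non-projective, with or without the UNA. The problem is*

1. *NExpTime-complete if $\mathcal L=\mathcal{ALCI}$;*
2. *2ExpTime-complete if $\mathcal L$ is GF or GNFO;*
3. *undecidable if $\mathcal L=\mathrm{FO}^2$.*

*In each case the lower bound holds for a fixed ontology and for databases that use only unary and binary symbols.*

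Thus data complexity and combined complexity coincide throughout. Our second result settles (Q4) for $\mathcal{ALCI}$.

**Theorem 3.** *Non-projective $\mathcal{ALCI}$-separability with signature is 2ExpTime-complete.*

The upper bounds without helper symbols rest on one dichotomy. Either a model can be modified far away from an example so that formulas over the permitted signature do the work of any helper symbols, or only finitely many behaviours are possible around that example.

The table compares our results with those of [12, 13].

| Setting | Shown in [12, 13] | Shown here |
|---|---|---|
| $\mathcal{ALCI}$, fixed ontology | NExpTime-complete, with many positive examples | the same with one |
| GF and GNFO, fixed ontology | NExpTime-hard, with many positive examples | 2ExpTime-complete, already with one |
| GF and GNFO, UNA | conjecture | 2ExpTime-complete |
| FO² | undecidable, ontology in the input, no UNA | undecidable for a fixed ontology, with or without UNA |
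| $\mathcal{ALCI}$ with signature | projective case only | non-projective case 2ExpTime-complete |

*Structure of the paper.* Sections 2 and 3 contain related work and preliminaries. Section 4 develops the model-theoretic tools. Section 5 derives characterizations and upper bounds, and Section 6 proves the lower bounds for fixed ontologies. Section 7 lists what remains open.

## 2. Related Work

The complexity of weak separability under ontologies was studied in [8] and then, in the generality adopted here, in [12]. Signature restrictions were introduced in [13]. Separability has also been investigated in ontology-based data management [7]. The fitting problems of [10] concern the different task of finding the ontology.

The lower bounds closest to ours are due to Bourhis, Manna, Morak, and Pieris [4]. They show that Boolean conjunctive query entailment is 2ExpTime-hard for a fixed set of disjunctive inclusion dependencies. Appendix A of [12] proposes to make Boolean queries rooted by carrying a constant in an extra argument position. Together these ideas give a route to (Q1) with many positive examples. We use the extra position too, but give a direct reduction. It needs a single ternary symbol for GF and none for GNFO, and it remains valid under the UNA.

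Several further ideas come from earlier work:

- Encoding configurations at the leaves of address trees follows Lutz [14].
- Simulating a disjunction of queries by extra data goes back to Gottlob and Papadimitriou [9].
- The parity gadget in Section 6.3 is in the spirit of Cai, Fürer, and Immerman [5]. The query that closes grid cells there is taken from [12].
- Covers are a standard tool for guarded logics [3].
- Telling elements apart by their distance to remote markers is the idea behind the non-projective characterizations in [12]. Those proofs use the full signature to produce the markers. Our argument only counts theories, which is what makes it work for restricted signatures.

## 3. Preliminaries

We follow the notation of [12]. A *database* $\mathcal D$ is a finite set of facts over a set $\mathrm{cons}(\mathcal D)$ of constants. It is *binary* if all its symbols have arity at most two. An *ontology* is a finite set of sentences. Ontologies and separating formulas contain no constants. A model *respects the UNA* if distinct constants of $\mathcal D$ denote distinct elements. Under the UNA, only such models of a KB are considered.

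We write $[\vec a]$ for the set of components of $\vec a$, and $\mathcal D_{\mathrm{con}(\vec a)}$ for the facts reachable from $[\vec a]$ in the Gaifman graph. The notation $\mathcal D,\vec a\to\mathfrak A,\vec e$ means that some homomorphism from $\mathcal D$ to $\mathfrak A$ maps $\vec a$ to $\vec e$. A homomorphism from a database is *locally injective* if it is injective on the constants of each fact. A union of conjunctive queries (UCQ) is *rooted* if, in each of its conjunctive queries (CQs), every variable is connected to an answer variable.

*Languages.*

- $\mathcal{ALCI}$-concepts are built from concept names by Boolean connectives and $\exists R.C$, where $R$ is a role name or its inverse.
- GF is built from atoms and equalities by Boolean connectives and $\exists\vec y(\alpha\wedge\psi)$. The *guard* $\alpha$ is an atom or equality containing $\vec y$ and all free variables of $\psi$.
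- openGF is the part of GF in which every guard is a relational atom that contains a free variable of the quantified formula.
- GNFO is built from atoms and equalities by $\wedge$, $\vee$, $\exists$, and $\alpha\wedge\neg\psi$, where the atom or equality $\alpha$ contains all free variables of $\psi$.

Universal quantifiers are abbreviations. A set of elements is *guarded* if it is a singleton or is contained in a fact.

*Decision problems.* A *labeled KB* $(\mathcal K,P,N)$ has non-empty sets $P,N\subseteq\mathrm{cons}(\mathcal D)^n$. It is *non-projectively separable* if it has a separating formula over $\mathrm{sig}(\mathcal K)$. *Definability* is the special case $N=\mathrm{cons}(\mathcal D)^n\setminus P$. *Referring expression existence* is definability with $|P|=1$. *Entity distinguishability* is the case $|P|=|N|=1$.

In separability *with signature*, the input also contains $\Sigma\subseteq\mathrm{sig}(\mathcal K)$. The separating concept may use only $\Sigma$ and, in the projective case, concept names outside $\mathrm{sig}(\mathcal K)$.

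All our languages are closed under conjunction, so negative examples can be treated one at a time. We often use the following *substitution principle*: if $\mathcal K\models\varphi(\vec a)$ and the unary symbol $X$ does not occur in $\mathcal K$, then $\mathcal K\models\varphi[\psi/X](\vec a)$ for every formula $\psi(x)$.

We rely on four groups of known results.

- **(K1)** [12] Without the UNA, the upper bounds in Theorem 2 hold. The UNA does not affect the entailment of concepts by $\mathcal{ALCI}$-KBs. There is an $\mathcal{ALCI}$-ontology $\mathcal O$ for which it is coNExpTime-hard to decide $(\mathcal O,\mathcal D)\models q(c)$, given $\mathcal D$, $c$, and a rooted unary UCQ $q$.
- **(K2)** [2, 3] Let $\varphi$ be a sentence of GF or GNFO and $q$ a Boolean UCQ. Satisfiability of $\varphi\wedge\neg q$ is in 2ExpTime and implies finite satisfiability. For GF there is a finer bound. If there are $r$ symbols, of arity at most $w$, and the CQs of $q$ have size at most $h$, then the running time is exponential in a polynomial of $|\varphi|$, $|q|$, and $(rhw)^{hw}$.
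- **(K3)** [13] Projective $\mathcal{ALCI}$-separability with signature is 2ExpTime-complete. Admitting role names as further helper symbols does not change which labeled KBs are separable.
- **(K4)** [1, 12] Satisfiability of $\mathcal{ALCI}$-KBs is in ExpTime. An element of a finite structure and an element of an arbitrary structure satisfy the same $\mathcal{ALCI}(\Sigma)$-concepts iff they are $\mathcal{ALCI}(\Sigma)$-bisimilar.

We need (K2) in the following form.

**Lemma 4.** *Let $\mathcal K$ be a GF- or GNFO-KB, $\vec b$ a tuple of its constants, and $Q$ a finite set of pointed databases. It is decidable in 2ExpTime whether $\mathcal K$ has a model $\mathfrak A$ that respects the UNA and admits no locally injective homomorphism from a member of $Q$ to $\mathfrak A,\vec b^{\mathfrak A}$. If there is such a model, then there is a finite one. For GF-KBs, both claims remain true if a tuple of constants must also satisfy a given GF-formula $\Phi$ over $\mathrm{sig}(\mathcal K)$ of exponential size.*

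*Proof.* Take one variable for each constant of $\mathcal D$, forming a tuple $\vec x$, and a fresh symbol $G$. Replace $\mathcal D$ by the sentence
$$\exists\vec x\,\Big(G(\vec x)\wedge\mathcal D(\vec x)\wedge\bigwedge_{i<j}x_i\ne x_j\Big),$$
with $\Phi$ as a further conjunct if it is present. For each fact $R(\vec c)$ in $Q$, introduce a fresh symbol defined as $R(\vec y)\wedge\bigwedge_{c_i\neq c_j}y_i\ne y_j$. These sentences are expressible in GF and, apart from $\Phi$, in GNFO.

Turn each member of $Q$ into a Boolean CQ by using the fresh symbols, adding the atom $G(\vec x)$, and identifying its distinguished tuple with the variables for $\vec b$. Now apply (K2). The parameters $r,h,w$ are polynomial. ∎

## 4. Fundamental Results

### 4.1. Covers and Finite Countermodels

Let $\pi:\mathfrak B\to\mathfrak A$ be a homomorphism. A *sheet* is the image of a homomorphism $s:\mathfrak A\to\mathfrak B$ with $\pi\circ s=\mathrm{id}$. We call $\pi$ a *cover* if every guarded set of $\mathfrak B$ lies in a sheet.

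**Lemma 5.** *Let $\pi:\mathfrak B\to\mathfrak A$ be a cover.*

1. *If $\vec d$ lies in a sheet, then $\mathfrak B\models\varphi(\vec d)$ iff $\mathfrak A\models\varphi(\pi\vec d)$, for all $\varphi$ in GF or GNFO.*
2. *For arbitrary $\vec d$ and $\varphi$ in GNFO, $\mathfrak B\models\varphi(\vec d)$ implies $\mathfrak A\models\varphi(\pi\vec d)$.*

*Proof.* For GF, use induction on $\varphi$. A witness for a quantifier in $\mathfrak B$ forms, together with the values of the free variables, a guarded set. It therefore lies in a sheet and can be projected. A witness in $\mathfrak A$ is lifted to the sheet containing $\vec d$.

For GNFO, show simultaneously that $\pi$ and all the maps $s$ preserve $\varphi$. Only the case $\alpha\wedge\neg\psi$ needs an argument. If it holds at $\vec d$ in $\mathfrak B$, then $\vec d$ is guarded, so $\vec d=s\pi\vec d$ for some $s$. Since $s$ preserves $\psi$, the formula $\psi(\pi\vec d)$ is false. If it holds at $\vec e$ in $\mathfrak A$, then $\psi(s\vec e)$ is false because $\pi$ preserves $\psi$. ∎

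Without the UNA, a homomorphism from $\mathcal D_{\mathrm{con}(\vec a)}$ to a model can be used to reinterpret the constants. Under the UNA, we first pass to a cover.

**Lemma 6.** *Let $\mathfrak A$ be a model of a GF- or GNFO-KB $\mathcal K$ that respects the UNA, and let $h:\mathcal D_{\mathrm{con}(\vec a)}\to\mathfrak A$ be locally injective. Then there are a model $\mathfrak B$ of $\mathcal K$ that respects the UNA and a cover $\pi:\mathfrak B\to\mathfrak A$ with $\pi(\vec a^{\mathfrak B})=h(\vec a)$. If $h$ is injective on $[\vec a]$, then $\vec a^{\mathfrak B}$ can be required to lie in a sheet.*

*Proof.* Let $\mathcal G$ contain the set of constants of each fact of $\mathcal D_{\mathrm{con}(\vec a)}$, and also $[\vec a]$ if $h$ is injective on it. Take a copy $\mathfrak A_G$ of $\mathfrak A$ for each $G\in\mathcal G$. For each constant $c$, identify the copies of $h(c)$ in all $\mathfrak A_G$ with $c\in G$, and let $c$ denote the resulting element. Interpret the constants outside $\mathcal D_{\mathrm{con}(\vec a)}$ in one more, disjoint, copy of $\mathfrak A$.

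Since $h$ is injective on each $G$, distinct constants denote distinct elements, and no two elements of one copy are identified. The copies are sheets of the natural projection, and every fact comes from one of them. So the projection is a cover. The structure satisfies $\mathcal D$ by construction and $\mathcal O$ by Lemma 5. ∎

Conversely, finite models yield separating formulas.

**Lemma 7.** *Let $\mathfrak A$ be a finite model of $\mathcal K$ and $\vec e$ a tuple in $\mathfrak A$. There is an openGF-formula $\varphi$ over $\mathrm{sig}(\mathcal D)$ and unary helper symbols such that:*

1. *$\varphi(\vec e)$ is false in an expansion of $\mathfrak A$;*
2. *under the UNA, $\mathcal K\models\varphi(\vec a)$ whenever there is no locally injective homomorphism from $\mathcal D_{\mathrm{con}(\vec a)},\vec a$ to $\mathfrak A,\vec e$.*

*If $\mathcal D$ is binary and $\vec e$ is a single element, then some $\mathcal{ALCI}$-concept has the same properties, without the UNA and for arbitrary homomorphisms.*

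*Proof.* Take a helper symbol $X_d$ for each element $d$ of $\mathfrak A$. Let $\nu_0(x)$ say that exactly one $X_d$ holds at $x$. Let $\nu_{m+1}(x)$ be the conjunction of $\nu_0(x)$ and the following formulas, one for each $R\in\mathrm{sig}(\mathcal D)$ and each argument position $p$. Here $y_p$ is $x$ and the other $y_j$ are universally quantified:
$$R(\vec y)\ \to\ \bigwedge_j\nu_m(y_j)\ \wedge\bigvee_{\vec f\in R^{\mathfrak A}}\Big(\bigwedge_jX_{f_j}(y_j)\wedge\bigwedge_{f_i=f_j}y_i=y_j\Big).$$
Put $\varphi=\neg\bigwedge_i(X_{e_i}(x_i)\wedge\nu_m(x_i))$ with $m=|\mathrm{cons}(\mathcal D)|$. Interpreting $X_d$ as $\{d\}$ gives Point 1.

Suppose that a model of $\mathcal K$ falsifies $\varphi(\vec a)$. Then every constant $c$ of $\mathcal D_{\mathrm{con}(\vec a)}$ satisfies $\nu_1$, and thus exactly one $X_{h(c)}$. The map $h$ is a homomorphism with $h(\vec a)=\vec e$. Under the UNA, the equalities make it locally injective.

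For the last claim, drop the equalities. A case distinction on the atoms about $x$ turns the formula into a concept. ∎

**Observation 8.** Suppose that the binary symbol $F$ occurs in $\mathcal K$ only in a tautology. Let $C$ be a concept with unary helper symbols that does not use $F$ and is false at $b$ in an expansion of a finite model of $\mathcal K$. Reinterpret $F$ as a strict linear order on that model. The element with exactly $i$ larger elements is then defined by $\exists F^i.\top\sqcap\neg\exists F^{i+1}.\top$. Hence the helper symbols can be replaced by concepts over $\{F\}$ so that the result is still false at $b$. By the substitution principle, the result is entailed wherever $C$ is.

### 4.2. Eliminating Helper Symbols

We treat two cases together.

- *Case $\mathcal{ALCI}$.* Here $\mathcal K$ is an $\mathcal{ALCI}$-KB, $\Sigma\subseteq\mathrm{sig}(\mathcal K)$ is arbitrary, and a *local formula* is an $\mathcal{ALCI}(\Sigma)$-concept.
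- *Case GF.* Here $\mathcal K$ is a GF-KB, $\Sigma=\mathrm{sig}(\mathcal K)$, and a *local formula* is an openGF$(\Sigma)$-formula.

Distances and components refer to the Gaifman graph of the $\Sigma$-reduct. The truth of a local formula of quantifier depth $k$ at a tuple depends only on the substructure induced by the elements at distance at most $k$ from it. This remains so if unary helper symbols are allowed. For local $\theta(x)$, we write $\Diamond^r\theta$ for a local formula saying that $\theta$ holds within distance $r$. The *theory* of an element is the set of local formulas it satisfies.

In Case $\mathcal{ALCI}$, let $\mathrm{cl}$ contain the concepts in $\mathcal O$, the concept names in $\Sigma$, and $\exists R.\top$ for every $\Sigma$-role $R$. In Case GF, let $w\geq2$ bound the arities in $\Sigma$. Let $\mathrm{cl}$ contain the sentences of $\mathcal O$, an atom with distinct variables for each symbol of $\Sigma$, an equality, and formulas $\gamma_k(y_1,\dots,y_k)$ for $1\le k\le w$. Here $\gamma_k$ says that $y_1,\dots,y_k$ occur together in a fact with at least two distinct elements. In both cases, close $\mathrm{cl}$ under subformulas and single negation.

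The *type* of a tuple in a model of $\mathcal O$ records which members of $\mathrm{cl}$ hold of which of its components, repetitions allowed. It includes the true closed members of $\mathrm{cl}$. We identify a type with its conjunction. In Case $\mathcal{ALCI}$, only single elements have types, and there are exponentially many types. In Case GF, types of polynomially long tuples have exponential size, and there are doubly exponentially many.

*Gluing.* Arrange models of $\mathcal O$ in a tree. Amalgamate adjacent models along non-empty tuples that have the same type in both, and keep them otherwise disjoint. The union is a model of $\mathcal O$, and every tuple from one of the models keeps its type. This is the usual induction over $\mathrm{cl}$. A guard is a fact of one of the models, and the elements it shares with another model are shared along the entire path between the two.

Two types of elements are *equivalent* if they are realized in one component of some model of $\mathcal O$. By gluing, this is an equivalence relation. An element or a component is *over* a class $E$ if its types belong to $E$.

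Call $E$ **rigid** if the elements over $E$, in all models of $\mathcal O$, have only finitely many theories. Otherwise call it **flexible**. We apply the same words to types, elements, and components over $E$.

An element is *isolated* if it has no $\Sigma$-edge in Case $\mathcal{ALCI}$, or falsifies $\gamma_1$ in Case GF. Its class then consists of a single type and has a single theory.

**Lemma 9.** *Let $d$ be an element over $E$ in a model $\mathfrak A$ of $\mathcal O$. Let $\theta$ be a local formula that is false throughout the component of $d$, but true at some element over $E$ in some model of $\mathcal O$. For every $k$, one can glue a model to $\mathfrak A$ at $d$ so that in the result $\mathfrak A'$:*

1. *$\theta$ and all local formulas of depth at most $k$, with helper symbols allowed, keep their truth values on tuples from $\mathfrak A$;*
2. *the distance from $d$ to the nearest element satisfying $\theta$ is finite and greater than $k$.*

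*If $\mathfrak A$ is finite, then so is $\mathfrak A'$.*

*Proof.* The class $E$ has at least two theories, so no element over it is isolated.

We first describe how to *stretch* a model $\mathfrak M$ at a non-isolated element $e$ by $\ell$. In Case GF, choose a neighbour $e'\ne e$ and form a chain $\mathfrak M_0,\dots,\mathfrak M_{2\ell+1}$ of copies of $\mathfrak M$. The copies $\mathfrak M_i$ and $\mathfrak M_{i+1}$ share $e'$ if $i$ is even and $e$ if $i$ is odd. In Case $\mathcal{ALCI}$, the element $e$ might have only a loop. We therefore use copies of the bipartite double of $\mathfrak M$, in which each edge $(x,y)$ gives the edges $((x,i),(y,1-i))$ for $i=0,1$, and we start from $(e,0)$.

The *ends* of the chain are the copies of $e$ in its first and last member. Their distance is finite and exceeds $\ell$. The projection of the chain onto $\mathfrak M$ is a cover in Case GF and a bisimulation in Case $\mathcal{ALCI}$, for all symbols including helper symbols. The same holds after gluing the first end to $e$ in $\mathfrak M$. So these projections preserve all formulas under consideration, both at single elements and at tuples from $\mathfrak M$.

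Let $m$ be the depth of $\theta$. By the finite model property, there is a finite model $\mathfrak M$ with an element $e$ over $E$ that satisfies $\theta$. There is also a finite model $\mathfrak Z$ in which elements $z,z'$ of one component have the types of $d$ and $e$. Let $\mathfrak S$, with ends $s,s'$, stretch $\mathfrak A$ at $d$ by $k+m$. Let $\mathfrak S'$, with ends $u,u'$, stretch $\mathfrak M$ at $e$ by $m$. Glue $d$ to $s$, $s'$ to $z$, and $z'$ to $u$.

Every element of $\mathfrak A$ is at distance more than $k+m$ from $s'$. This gives Point 1. An element within distance $k$ of $d$ is at distance more than $m$ from $s'$ and projects into the component of $d$, so it falsifies $\theta$. Finally, $u'$ is at distance more than $m$ from $u$, so it satisfies $\theta$. It is connected to $d$, which gives Point 2. ∎

**Corollary 10.** *All components over a rigid class realize the same theories.*

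*Proof.* Suppose that a component omits one of the finitely many theories. Some local formula $\theta$ distinguishes that theory from the others. By Lemma 9, the distance from an element over the class to the nearest $\theta$-element takes infinitely many values. This distance is determined by the theory of the element, so the class is flexible. ∎

**Theorem 11.** *Let $\mathfrak A$ be a finite model of $\mathcal O$ and $\vec e$ a tuple of flexible elements. Let $\varphi$ be a local formula with unary helper symbols such that $\mathfrak A\not\models\varphi(\vec e)$. Then one can substitute local formulas without helper symbols for the helper symbols so that the resulting formula is false at $\vec e$ in a finite model $\mathfrak A'\supseteq\mathfrak A$ of $\mathcal O$. Tuples from $\mathfrak A$ keep their types in $\mathfrak A'$.*

*Proof.* Let $\ell$ be the depth of $\varphi$. We extend $\mathfrak A$ in rounds $j=0,\dots,\ell$. Round $j$ treats, one after the other, the elements at distance exactly $j$ from $[\vec e]$. All of them are flexible.

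To treat $d$, let $\mathfrak B$ be the current finite model. The class of $d$ has a theory that is not realized in $\mathfrak B$. Hence some local formula $\theta$ is true at an element over this class and false throughout $\mathfrak B$. Apply Lemma 9, with $k$ at least $\ell$ and at least the depth of every formula chosen in earlier steps.

Let $r$ be the distance from $d$ to the nearest $\theta$-element in the extended model. All $\theta$-elements are new, and every path from an old element to a new one passes through $d$. Thus $\psi_d=\Diamond^r\theta$ holds at $d$ and at no other element of $\mathfrak B$. Later steps preserve this.

Distances between old elements never change, and the elements added in round $j$ are at distance more than $j$ from $[\vec e]$. So every round terminates. In the final model $\mathfrak A'$, the formula $\varphi(\vec e)$ is still false.

Consider two distinct elements within distance $\ell$ of $[\vec e]$. If $d$ is the one treated later, then $\psi_d$ distinguishes them. There are only finitely many such elements. Therefore each helper symbol agrees on them with a Boolean combination of the $\psi_d$. By locality, substituting these combinations does not change the truth value of $\varphi(\vec e)$. ∎

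If $\mathfrak A$ is a model of $\mathcal K$, then so is $\mathfrak A'$, and it respects the UNA if $\mathfrak A$ does.

## 5. Characterizations and Upper Bounds

### 5.1. Separability of Labeled $\mathcal{ALCI}$-KBs with Signature

We work in Case $\mathcal{ALCI}$, and "bisimilar" means $\mathcal{ALCI}(\Sigma)$-bisimilar. We may assume that $\mathcal K$ is satisfiable, since otherwise no formula separates.

Let $\mathfrak T$ be the structure whose elements are the types. A concept name holds at $t$ if it belongs to $t$. The pair $(t,t')$ is an $R$-edge if some model of $\mathcal O$ has an $R$-edge between elements of these types. Then $\mathfrak T$ is a model of $\mathcal O$ in which each $t$ has type $t$, and its components are the classes. It is computable in exponential time.

**Theorem 12.** *Let $(\mathcal K,P,\{b\})$ be a labeled $\mathcal{ALCI}$-KB and $\Sigma\subseteq\mathrm{sig}(\mathcal K)$. The following are equivalent:*

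1. *$(\mathcal K,P,\{b\})$ is separated by an $\mathcal{ALCI}(\Sigma)$-concept;*
2. *at least one of the following holds:*
   - **(R)** *for some $u\in\mathfrak T$, there is a model of $\mathcal K$ in which $b$ is bisimilar to $u$, but none in which some $a\in P$ is;*
   - **(F)** *some concept $C$ over $\Sigma$ and helper concept names is entailed at all $a\in P$ and is false at $b$ in a model of $\mathcal K$ in which $b$ is flexible.*

*Proof.* "1 ⇒ 2". Let $C$ separate, and let $\mathfrak A$ be a model of $\mathcal K$ in which $C(b)$ is false. If $b$ is flexible in $\mathfrak A$, then (F) holds. Otherwise Corollary 10 and (K4) show that $b$ is bisimilar to some $u\in\mathfrak T$. As $C$ is false at $u$, no $a\in P$ is bisimilar to $u$ in a model of $\mathcal K$. So (R) holds.

"2 ⇒ 1". Assume (R). By (K4) and compactness, for each $a\in P$ the theory of $u$ contains a concept $C_a$ with $\mathcal K\models\neg C_a(a)$. The negated conjunction of the $C_a$ separates. Now assume (F). The model can be taken finite, by the finite model property applied to $\neg C$ and the type of $b$. Apply Theorem 11 and the substitution principle. ∎

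**Proof of Theorem 3.** For the upper bound, we decide (R), rigidity, and (F) in turn. Let $n=|\mathfrak T|$. For $u\in\mathfrak T$, let $\chi^0_u$ be the conjunction of the concept names in $\Sigma$, and their negations, that hold at $u$. For a family $Y=(Y_v)_{v\in\mathfrak T}$ of concepts, put
$$\Delta_u(Y)=\chi_u^0\sqcap\bigwedge_{R}\Big(\bigwedge_{(u,v)\in R^{\mathfrak T}}\exists R.Y_v\ \sqcap\ \forall R.\bigvee_{(u,v)\in R^{\mathfrak T}}Y_v\Big),$$
where $R$ ranges over the $\Sigma$-roles and $\bigwedge,\bigvee$ denote conjunction and disjunction of concepts.

*Deciding (R).* Let the $Y_v$ be fresh concept names. A constant $c$ is bisimilar to $u$ in some model of $\mathcal K$ iff $\mathcal K$ remains satisfiable after adding $Y_u(c)$ and all inclusions $Y_v\sqsubseteq\Delta_v(Y)$. This KB has exponential size, so (R) is decidable in 2ExpTime.

*Deciding rigidity.* Put $\chi_u^{i+1}=\Delta_u((\chi_v^i)_v)$. The concept $\chi_u^i$ holds exactly at the elements that are $i$-step bisimilar to $u$. We claim that a class $E$ is rigid iff
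$$\mathcal O\models t\sqsubseteq\bigvee_{u\in E}\chi_u^{n+1}\qquad\text{for all }t\in E.$$
Necessity follows from Corollary 10. For sufficiency, consider a component over $E$ and relate $d$ to $u$ if $d$ satisfies $\chi_u^n$. Every $d$ satisfies some $\chi_{u'}^{n+1}$. If $d$ is related to $u$, then $u$ and $u'$ are $n$-step bisimilar. They are then bisimilar, because partition refinement on $\mathfrak T$ stabilizes within $n$ steps. Hence $d$ satisfies $\chi_u^{n+1}$. It follows that the relation is a bisimulation, so only theories from $\mathfrak T$ occur.

The concepts $\chi_u^{n+1}$ have exponentially many distinct subconcepts. After introducing names for these, the entailments are decided in 2ExpTime.

*Deciding (F).* For each flexible type $t$, let
$$\mathcal K_t=(\mathcal O\cup\{A\sqsubseteq t\},\ \mathcal D\cup\mathcal D'\cup\{A(b')\}),$$
where $A$ is fresh, $\mathcal D'$ is a disjoint copy of $\mathcal D$, and $b'$ is the copy of $b$. Discard $t$ if $\mathcal K_t$ is unsatisfiable. Otherwise, let $C$ be a concept that does not use $A$. Taking disjoint unions shows that $\mathcal K_t\models C(a)$ iff $\mathcal K\models C(a)$, for $a\in P$. Moreover, $\mathcal K_t\not\models C(b')$ iff $C(b)$ is false in a model of $\mathcal K$ in which $b$ has type $t$.

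Thus (F) holds iff some $(\mathcal K_t,P,\{b'\})$ is projectively separable with signature $\Sigma$. These are exponentially many instances of polynomial size, and (K3) applies.

For the lower bound, add a fresh role name $F$ to $\Sigma$ and a tautology containing $F$ to $\mathcal O$. If the original instance is projectively separable, then the new one is non-projectively separable, by the finite model property and Observation 8. The converse holds because $F$ is a helper role name for the original instance. Hardness now follows from (K3). ∎

### 5.2. Separability of Labeled GF- and GNFO-KBs under the UNA

Throughout this subsection, all models of KBs respect the UNA.

**Theorem 13.** *Let $\mathcal L$ be GF or GNFO and $(\mathcal K,P,\{\vec b\})$ a labeled $\mathcal L$-KB. For GNFO put $P'=P$. For GF let $P'$ contain those $\vec a\in P$ whose components satisfy the same equalities as those of $\vec b$. The following are equivalent:*

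1. *$(\mathcal K,P,\{\vec b\})$ is projectively $\mathcal L$-separable;*
2. *$\mathcal K$ has a model $\mathfrak A$ such that for no $\vec a\in P'$ there is a locally injective homomorphism from $\mathcal D_{\mathrm{con}(\vec a)},\vec a$ to $\mathfrak A,\vec b^{\mathfrak A}$.*

*For GNFO, they are also equivalent to non-projective separability.*

*Proof.* "1 ⇒ 2". Let $\varphi$ separate and let $\mathfrak A$ falsify $\varphi(\vec b)$. Suppose that a homomorphism $h$ as in Point 2 exists. For GF it is injective on $[\vec a]$, by the choice of $P'$. The model $\mathfrak B$ from Lemma 6 satisfies $\varphi(\vec a)$. Lemma 5 then gives $\mathfrak A\models\varphi(\vec b)$, a contradiction.

"2 ⇒ 1". For GNFO, view $\mathcal D_{\mathrm{con}(\vec a)},\vec a$ as a CQ and add an inequality for any two distinct constants that share a fact. These inequalities are guarded. The disjunction of the resulting formulas over $\vec a\in P$ separates, and it uses no helper symbols.

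For GF, take $\mathfrak A$ finite by Lemma 4 and let $\varphi$ be the formula from Lemma 7 for $\vec b^{\mathfrak A}$. Let $\varepsilon$ list the equalities and inequalities that hold among the components of $\vec b$. Then $\neg\varepsilon\vee\varphi$ separates. ∎

For non-projective separability in GF, we work in Case GF of Section 4.2. A GF$(\Sigma)$-formula with free variables becomes local once its closed subformulas are replaced by their truth values and its equality guards are eliminated. A closed formula $\exists\vec y(\alpha\wedge\psi)$ says that some element satisfies the formula obtained by leaving one variable of $\vec y$ free. Induction on the nesting of closed subformulas therefore gives:

> (∗) Suppose that two structures realize the same theories. Then they satisfy the same GF$(\Sigma)$-sentences, and tuples that satisfy the same local formulas satisfy the same GF$(\Sigma)$-formulas.

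A type is *guarded* if it is the type of a tuple of distinct elements that form a guarded set. Thanks to the formulas $\gamma_k$, every tuple of such a type is guarded. A *defect* consists of a guarded type $\Psi(\vec x,\vec y)$ and a non-empty tuple whose type is the restriction of $\Psi$ to $\vec x$, but which has no extension of type $\Psi$.

**Lemma 14.** *A class is rigid iff no component over it, in any model of $\mathcal O$, contains a defect. Tuples of rigid elements that have the same type satisfy the same local formulas. The rigid classes can be computed in doubly exponential time.*

*Proof.* Consider tuples all of whose elements are over classes without defects. We show by induction that two such tuples $\vec d,\vec d'$ of the same type satisfy the same local formulas. Atoms and Boolean connectives are immediate.

Let $\exists\vec y(\alpha\wedge\psi)$ hold at $\vec d$. List without repetition the values of its free variables, followed by the remaining witnesses. This tuple has a guarded type $\Psi$. The corresponding elements of $\vec d'$ have the restricted type, so they extend to a tuple of type $\Psi$. The induction hypothesis applies to the two extended tuples. In particular, a class without defects has at most one theory per type and is rigid.

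Conversely, suppose that a rigid class $E$ has a defect, with guarded type $\Psi(\vec x,\vec y)$ and restriction $\Phi(\vec x)$. Both types are guarded, so $\Phi\wedge\neg\exists\vec y\,\Psi$ can be quantified over all variables but the first within GF. To do so, take disjunctions over the possible guards. All types in $E$ agree on the closed members of $\mathrm{cl}$, so over $E$ the resulting formula is equivalent to a local one. By Corollary 10, every component over $E$ then contains a defect.

However, start with any model that has a component over $E$. For each tuple of a guarded type and each guarded extension of that type, glue on a model realizing the extension. Repeat this $\omega$ times. The result has no defect, a contradiction.

For the last claim, enumerate all candidate types and test their satisfiability with $\mathcal O$. Equivalence of types is the reflexive and transitive closure of occurring together in a guarded type. Finally, test each $\Phi\wedge\neg\exists\vec y\,\Psi$ for satisfiability with $\mathcal O$. These are doubly exponentially many tests, on formulas of exponential size and polynomial arity, and (K2) applies. ∎

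For a set $J$ of positions, $\vec a_J$ denotes the corresponding subtuple of $\vec a$.

**Theorem 15.** *For a labeled GF-KB $(\mathcal K,P,\{\vec b\})$, the following are equivalent:*

1. *it is non-projectively GF-separable;*
2. *$\mathcal K$ has a model $\mathfrak A$ with the following property. Let $\Phi$ be the type of $\vec b^{\mathfrak A}$ and $J$ the set of its flexible positions. For each $\vec a\in P$ that has type $\Phi$ in some model of $\mathcal K$, there is no locally injective homomorphism from $\mathcal D_{\mathrm{con}(\vec a_J)},\vec a_J$ to $\mathfrak A,\vec b_J^{\mathfrak A}$.*

If $J$ is empty, the empty homomorphism exists. Point 2 then says that no positive example can have type $\Phi$.

*Proof.* "2 ⇒ 1". Let $P_\Phi$ be the set of positive examples that can have type $\Phi$. If it is empty, then $\neg\Phi$ separates. Otherwise $J\neq\emptyset$. Take $\mathfrak A$ finite by Lemma 4.

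Lemma 7 gives a local formula with unary helper symbols that is entailed at $\vec a_J$ for all $\vec a\in P_\Phi$ and is false at $\vec b_J$ in an expansion of $\mathfrak A$. By Theorem 11 and the substitution principle, there is such a formula $\varphi$ without helper symbols, false at $\vec b_J$ in a model where $\vec b$ still has type $\Phi$. Then $\neg\Phi(\vec x)\vee\varphi(\vec x_J)$ separates.

"1 ⇒ 2". Let $\varphi\in\mathrm{GF}(\Sigma)$ separate and let $\mathfrak A$ falsify $\varphi(\vec b)$. Suppose that some $\vec a\in P$ has type $\Phi$ in a model $\mathfrak B$ and that a homomorphism $h$ as in Point 2 exists. Since types record equalities, $h$ is injective on $[\vec a_J]$. Lemma 6 gives a model $\mathfrak C$ of $\mathcal K$ that covers $\mathfrak A$, with $\vec a_J^{\mathfrak C}$ lying in a sheet and projecting to $\vec b_J^{\mathfrak A}$.

Let $I$ be the set of rigid positions, and let $\mathfrak B_I$ be the union of the components of $\mathfrak B$ that meet $\vec a_I^{\mathfrak B}$. These components are rigid, so they contain no element of $\vec a_J^{\mathfrak B}$. In particular, $\mathcal D_{\mathrm{con}(\vec a_I)}$ and $\mathcal D_{\mathrm{con}(\vec a_J)}$ are disjoint. Let $\mathfrak B'$ be the disjoint union of $\mathfrak C$ and $\mathfrak B_I$. Interpret the constants of $\mathcal D_{\mathrm{con}(\vec a_I)}$ as in $\mathfrak B$ and all others as in $\mathfrak C$. Then $\mathfrak B'$ satisfies $\mathcal D$ and respects the UNA.

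By Lemma 5, $\mathfrak C$ and $\mathfrak A$ realize the same theories. Each component of $\mathfrak B_I$ is over the same rigid class as a component of $\mathfrak A$, so by Corollary 10 it contributes no further theory. Thus (∗) applies to $\mathfrak B'$ and $\mathfrak A$, and $\mathfrak B'$ is a model of $\mathcal K$.

The tuples $\vec a_J^{\mathfrak B'}$ and $\vec b_J^{\mathfrak A}$ satisfy the same local formulas, by Lemma 5. So do $\vec a_I^{\mathfrak B'}$ and $\vec b_I^{\mathfrak A}$, by Lemma 14. In both structures, no component meets both the $I$-part and the $J$-part. An atom, an equality, or an existential local formula with free variables in both parts is therefore false in both structures.

Hence $\vec a^{\mathfrak B'}$ and $\vec b^{\mathfrak A}$ satisfy the same local formulas. By (∗), $\mathfrak B'\not\models\varphi(\vec a)$, a contradiction. ∎

**Corollary 16.** *Under the UNA, projective and non-projective separability are in 2ExpTime for GF and for GNFO.*

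*Proof.* Point 2 of Theorem 13 is decided by Lemma 4. For Theorem 15, enumerate the doubly exponentially many types $\Phi$. Compute $J$ by Lemma 14, and use Lemma 4 to compute $P_\Phi$ and to test for $\mathfrak A$. There are at most exponentially many negative examples, even if $N$ is given implicitly. ∎

## 6. Lower Bounds for Fixed Ontologies

### 6.1. One Positive Example Suffices

The ontology is fixed, but the database is not. We can therefore use the database to simulate the disjunction in a UCQ.

**Lemma 17.** *Let $\mathcal L$ be $\mathcal{ALCI}$, GF, or GNFO, and let $\mathcal O$ be an $\mathcal L$-ontology. There is an $\mathcal L$-ontology $\mathcal O'$ with the following property. From a binary database $\mathcal D$, a constant $c$ of $\mathcal D$, and a rooted unary UCQ $q$ over unary and binary symbols, one can compute in polynomial time a binary database $\mathcal D'$ with constants $a,b$ such that, for $\mathcal K'=(\mathcal O',\mathcal D')$:*

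1. *If $(\mathcal O,\mathcal D)\models q(c)$, then $\mathcal D'_{\mathrm{con}(a)},a\to\mathfrak A,b^{\mathfrak A}$ for every model $\mathfrak A$ of $\mathcal K'$. The homomorphism can be chosen locally injective if $\mathfrak A$ respects the UNA and $\mathcal O$ makes all binary symbols of $q$ irreflexive.*
2. *If $q(c)$ fails in a finite model of $(\mathcal O,\mathcal D)$, then an $\mathcal{ALCI}$-concept over $\mathrm{sig}(\mathcal K')$ separates $a$ from all other constants of $\mathcal D'$. If that model respects the UNA, then the concept also separates under the UNA.*

*Proof.* Take fresh unary symbols $U,\mathsf{Start}$ and fresh binary symbols $\mathsf{Path},\mathsf{Arm},F$, renaming input symbols if necessary. Let $\mathcal O'$ be the relativization of $\mathcal O$ to $U$, together with a tautology containing $F$.

Let $q=q_1\vee\dots\vee q_k$, and view each $q_i$ as a pointed database $(\mathcal D_i,x_i)$. The database $\mathcal D'$ consists of:

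- $\mathcal D$, and $U(d)$ for all $d\in\mathrm{cons}(\mathcal D)$;
- $\mathsf{Start}(a)$ and $\mathsf{Start}(b)$;
- a $\mathsf{Path}$-path $a,p_{0,1},\dots,p_{0,k}$, and $\mathsf{Path}$-paths $b,p_{j,1},\dots,p_{j,k}$ for $1\le j\le k$;
- for $0\le j\le k$ and $1\le i\le k$ with $i\ne j$, a fresh copy $(\mathcal D_{j,i},x_{j,i})$ of $(\mathcal D_i,x_i)$ and the fact $\mathsf{Arm}(p_{j,i},x_{j,i})$;
- $\mathsf{Arm}(p_{j,j},c)$ for $1\le j\le k$.

For Point 1, the restriction of $\mathfrak A$ to $U$ is a model of $(\mathcal O,\mathcal D)$. So some $q_j$ has a match at $c$ inside it. Map $a$ to $b$, each $p_{0,i}$ to $p_{j,i}$, and $\mathcal D_{0,i}$ to $\mathcal D_{j,i}$ for $i\ne j$. Map $\mathcal D_{0,j}$ by the match. Under the additional hypotheses, the match is locally injective by irreflexivity, and the rest of the map is so by the UNA.

For Point 2, let $\mathfrak A$ be the finite model and interpret $U$ as its domain. Add a new element for each constant outside $\mathcal D$, and add the facts of $\mathcal D'$. The result $\mathfrak A'$ is a finite model of $\mathcal K'$.

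Suppose that $\mathcal D'_{\mathrm{con}(a)},a\to\mathfrak A',e^{\mathfrak A'}$ for a constant $e\ne a$. The symbol $\mathsf{Start}$ forces $e=b$. The path leaving $a$ is then mapped onto the $j$-th path leaving $b$, for some $j$, so $x_{0,j}$ is mapped to $c$. The query $q_j$ is connected and does not use $\mathsf{Arm}$. Hence $\mathcal D_{0,j}$ is mapped into $\mathfrak A$, which contradicts $\mathfrak A\not\models q(c)$.

Now apply Lemma 7 and Observation 8 to each constant $e\neq a$, and take the conjunction of the resulting concepts. ∎

### 6.2. A Fixed Guarded Ontology

**Lemma 18.** *There are a GF-ontology $\mathcal O$, a binary database $\mathcal D$, and a constant $c$ such that it is 2ExpTime-hard to decide $(\mathcal O,\mathcal D)\models q(c)$, for rooted unary UCQs $q$ over unary and binary symbols. The ontology has one ternary symbol, no symbol of larger arity, and makes all its binary symbols irreflexive. For the queries of the reduction, the answer does not depend on the UNA. The same holds for a GNFO-ontology with only unary and binary symbols.*

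*Proof.* Alternating exponential space equals 2ExpTime [6]. Fix a suitable alternating machine that halts on all computations. Let each step depend on a universal bit and then an existential bit, and let halting configurations repeat forever. After padding the input, we obtain a finite alphabet $\Gamma$, a blank $\square\in\Gamma$, a set $\Gamma_{\mathrm{rej}}\subseteq\Gamma$, and functions $f_{u,v}:\Gamma^3\to\Gamma$ for $u,v\in\{0,1\}$, for which the following problem is 2ExpTime-hard.

The input is a word $w\in\Gamma^n$. Configurations are maps $\kappa:\mathbb Z_{2^n}\to\Gamma$, and $\kappa_\epsilon=w\,\square^{2^n-n}$. A *strategy* chooses a bit $v(\sigma)$ for each non-empty $\sigma\in\{0,1\}^*$. It determines the configurations
$$\kappa_{\sigma u}(i)=f_{u,v(\sigma u)}\big(\kappa_\sigma(i-1),\kappa_\sigma(i),\kappa_\sigma(i+1)\big).$$
The word is accepted if, for some strategy, no $\kappa_\sigma$ contains a symbol from $\Gamma_{\mathrm{rej}}$.

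Let $\mathcal D=\{\mathsf{In}(c,c_0),\mathsf{Conf}(c_0),\mathsf{Init}(c_0),\mathsf{Val}(c,c')\}$. The ontology states that $\mathsf{In},\mathsf{Next},\mathsf{Down},\mathsf{Val}$ are irreflexive. It also contains the universal closures of the following formulas, for $u\in\{0,1\}$:
$$\begin{aligned}
\mathsf{In}(r,x)\wedge\mathsf{Conf}(x)&\to\exists y\,(Y(r,x,y)\wedge\mathsf{Next}(x,y)\wedge\mathsf{In}(r,y)\wedge\mathsf{Conf}(y)\wedge Z_u(y)),\\
\mathsf{In}(r,x)&\to\exists y\,(Y(r,x,y)\wedge\mathsf{Down}(x,y)\wedge\mathsf{In}(r,y)\wedge Z_u(y)),\\
\mathsf{In}(r,x)&\to(W_0(x)\vee W_1(x))\wedge\textstyle\bigvee_{\gamma\in\Gamma}L_\gamma(x),\\
\mathsf{In}(r,x)\wedge Z_1(x)&\to\mathsf{Val}(x,r),\\
\mathsf{In}(r,x)\wedge Z_0(x)&\to\exists y\,(Y(r,x,y)\wedge\mathsf{Val}(x,y)\wedge\mathsf{Val}(y,r)).
\end{aligned}$$
Deleting the $Y$-atoms gives the GNFO-ontology.

Apply these rules to $\mathcal D$, always with fresh witnesses. This yields a binary $\mathsf{Next}$-tree of $\mathsf{Conf}$-nodes, each of which is the root of an infinite binary $\mathsf{Down}$-tree. A *labeling* $\lambda$ chooses exactly one $W_v$ and one $L_\gamma$ for each tree node. It gives a model $\mathfrak A_\lambda$ that respects the UNA.

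For every model of $(\mathcal O,\mathcal D)$, following witnesses gives a homomorphism from some $\mathfrak A_\lambda$ to it that preserves $c$. Hence $q(c)$ is not entailed iff it fails in some $\mathfrak A_\lambda$, with or without the UNA. We analyse queries on these models only.

Let $\mathrm{cell}(z,\vec x)$ say that $z,x_1,\dots,x_n$ is a $\mathsf{Down}$-path. Its *address* is the number given by the $Z$-labels of $x_1,\dots,x_n$, most significant bit first. Its *content* is the $L$-label of $x_n$.

Two $\mathsf{Val}$-steps lead from a $Z_1$-node only to $c'$, and from a $Z_0$-node only to $c$. So the CQ $\mathrm{eq}(x,y)$, which says that two $\mathsf{Val}$-steps lead from $x$ and from $y$ to a common element, holds iff $x$ and $y$ have the same $Z$-label. Equality of addresses is thus expressed by $\mathrm{same}(\vec x,\vec y)=\bigwedge_i\mathrm{eq}(x_i,y_i)$. The successor relation modulo $2^n$ is expressed by
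$$\mathrm{succ}(\vec x,\vec y)=\bigvee_{k=0}^n\Big(\bigwedge_{i<k}\mathrm{eq}(x_i,y_i)\wedge Z_0(x_k)\wedge Z_1(y_k)\wedge\bigwedge_{i>k}(Z_1(x_i)\wedge Z_0(y_i))\Big),$$
where the atoms for index $0$ are omitted.

The UCQ $q_w(r)$ says that $\mathsf{In}(r,z)\wedge\mathsf{Conf}(z)$ holds for some $z$ at which one of three errors occurs.

1. $\mathsf{Init}(z)$ holds, and a cell of $z$ has a content different from that prescribed by $\kappa_\epsilon$. Each address below $n$ is a conjunction of $Z$-atoms. The condition "address at least $n$" is a disjunction of at most $n+1$ such conjunctions.
2. A cell of $z$ has its content in $\Gamma_{\mathrm{rej}}$.
3. There is a $z'$ with $\mathsf{Next}(z,z')\wedge Z_u(z')\wedge W_v(z')$. There are cells $\vec x^-,\vec x,\vec x^+$ of $z$ with contents $\alpha,\beta,\gamma$, and a cell $\vec y$ of $z'$ with content $\delta\ne f_{u,v}(\alpha,\beta,\gamma)$, such that
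$$\mathrm{succ}(\vec x^-,\vec x)\wedge\mathrm{succ}(\vec x,\vec x^+)\wedge\mathrm{same}(\vec x,\vec y).$$

Multiplying out gives a rooted UCQ of polynomial size. It fails at $c$ in $\mathfrak A_\lambda$ iff the cells spell out the configurations of the strategy given by the $W$-labels, and none of them contains a rejecting symbol. So $w$ is accepted iff $(\mathcal O,\mathcal D)\not\models q_w(c)$. ∎

### 6.3. A Fixed FO²-Ontology

Covers do not preserve FO², which can say that an element is the only one of its kind. Under the UNA, inseparability therefore requires us to move the entire database injectively. A parity gadget achieves this.

**Theorem 19.** *There is an FO²-ontology for which entity distinguishability and referring expression existence are undecidable. This holds for every separation language between $\mathcal{ALCI}$ and first-order logic, projectively or not, and with or without the UNA.*

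*Proof.* The tiling systems with no solution on $\mathbb N^2$ are recursively inseparable from those with a periodic solution [11]. Let $\mathcal O$ consist of a tautology containing a binary symbol $F$ and the following sentences:

- $\exists x\,B(x)$ and $B\sqsubseteq U\sqcap\exists H.B\sqcap\exists V.B$;
- $U\sqsubseteq\exists S.\top\sqcap(Z_0\sqcup Z_1)$;
- $U\sqsubseteq\forall R.U\sqcap\forall R^-.U$ for $R\in\{H,V,\bar V,S\}$;
- $\forall xy\,(U(x)\wedge U(y)\to V(x,y)\vee\bar V(x,y))$;
- $W\sqsubseteq\neg U$ and $\forall xy\,(W(x)\wedge U(y)\to\mathsf{Arm}(x,y))$.

Given a tiling system with tiles $1,\dots,m$, consider the following connected Boolean CQs, where $S^t$ abbreviates an $S$-path of length $t$:

- (a) $V(x_1,x_2)\wedge H(x_2,x_3)\wedge H(x_1,x_4)\wedge\bar V(x_4,x_3)$;
- (b) $H(x,x')\wedge\bigwedge_{t=1}^m(S^t(x,y_t)\wedge Z_0(y_t))$;
- (c) $H(x,x')\wedge S^t(x,y)\wedge Z_1(y)\wedge S^{t'}(x',y')\wedge Z_1(y')$ for each horizontally incompatible pair $(t,t')$, and likewise with $V$ for each vertically incompatible pair.

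Let $\mathcal D_1,\dots,\mathcal D_k$ be disjoint databases that represent these CQs and all CQs obtained from them by identifying variables. Choose a constant $x_i$ in each $\mathcal D_i$.

*Claim 1. If there is no solution, then some $\mathcal D_j$ maps injectively into the $U$-part of any given model of $\mathcal O$.*

Otherwise none of (a) to (c) has a match in the $U$-part. Within $B$, choose a column of $V$-successors and, from each of its elements, a row of $H$-successors. By (a) and induction along the rows, vertically adjacent points are joined by $V$. By (b), each point has a $t$ such that none of its $S^t$-successors is in $Z_0$. One of them is then in $Z_1$. Assign such a $t$ to each point. By (c), this is a solution.

*Claim 2. If there is a periodic solution, then $\mathcal O$ has a finite model $\mathfrak M$, with $U$ its whole domain, into which no $\mathcal D_i$ maps.*

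Take the tiled torus as $B$, with its relations $H$ and $V$. Attach to each point an $S$-path of $m$ new elements that ends in a loop. If the point has tile $t$, put the $t$-th element of its path into $Z_1$. Put all other elements into $Z_0$, and let $\bar V$ be the complement of $V$. None of (a) to (c) has a match.

We now define the database $\mathcal D$. It contains $\mathcal D_1,\dots,\mathcal D_k$, $\mathsf{Start}(a)$, and $\mathsf{Start}(b)$. For every $X\subseteq\{1,\dots,k\}$, it contains a $\mathsf{Path}$-path $s_X,p_{X,1},\dots,p_{X,k}$, where $s_X=a$ if $k-|X|$ is even and $s_X=b$ otherwise. It contains $\mathsf{Arm}(p_{X,i},x_i)$ for all $i\in X$. Finally, $a$, $b$, and all $p_{X,i}$ are labeled $W$. Let $\mathcal K=(\mathcal O,\mathcal D)$.

*Suppose that there is no solution*, and let $\mathfrak A$ be a model of $\mathcal K$. If a constant of some $\mathcal D_j$ lies in $U$, then by connectedness all its constants do. In this case let $g$ be their interpretation in $\mathfrak A$. Otherwise no constant of $\mathcal D$ lies in $U$, and we take $j$ and an injective map $g$ from Claim 1.

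Reinterpret the constants as follows. Swap $a$ and $b$. Swap each $p_{X,i}$ with $p_{X\triangle\{j\},i}$. Interpret the constants of $\mathcal D_j$ by $g$. The $\mathsf{Arm}$-facts leading to $x_j$ hold by the last sentence of $\mathcal O$, and all other facts are clearly preserved. The new model respects the UNA if $\mathfrak A$ does.

It has the same relations as $\mathfrak A$, and $a$ now denotes $b^{\mathfrak A}$. So every first-order formula entailed at $a$ holds at $b$ in $\mathfrak A$. Hence no formula separates $a$ from $b$.

*Suppose that there is a periodic solution.* Take the disjoint union of $\mathfrak M$ and $\mathcal D$, and add $\mathsf{Arm}$-edges from all $W$-elements to all elements of $\mathfrak M$. This is a finite model of $\mathcal K$ that respects the UNA.

A homomorphism from $\mathcal D_{\mathrm{con}(a)}$ that sends $a$ to another constant must send it to $b$. It then maps the path for $\{1,\dots,k\}$ onto the path for a proper subset $X$. For $j\notin X$, it maps $x_j$, and hence all of $\mathcal D_j$, into $\mathfrak M$. This contradicts Claim 2. By Lemma 7 and Observation 8, an $\mathcal{ALCI}$-concept over $\mathrm{sig}(\mathcal K)$ separates $a$ from all other constants.

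A decision procedure for either problem would thus separate the two sets of tiling systems. ∎

**Proof of Theorem 2.** The upper bounds are given by (K1) and Corollary 16. Point 3 follows from Theorem 19.

For the other lower bounds, apply Lemma 17 to the ontology from (K1) for $\mathcal{ALCI}$, and to the ontologies from Lemma 18 for GF and GNFO. By (K1), the UNA can be ignored for $\mathcal{ALCI}$.

Suppose that $q(c)$ is not entailed. Then it fails in a finite model, by (K2). For the ontologies of Lemma 18, that model can be taken to respect the UNA, by Lemma 4, since irreflexivity makes every match locally injective. Hence $a$ is non-projectively separable from all other constants, and in particular from $b$.

Suppose that $q(c)$ is entailed. Without the UNA, the homomorphism from Lemma 17 lets us reinterpret the constants of any model so that $a$ denotes the element formerly denoted by $b$. So no formula separates $a$ from $b$. Under the UNA, the homomorphism is locally injective, and Theorem 13 gives the same conclusion for GF and GNFO.

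This proves hardness of entity distinguishability and referring expression existence, both projectively and non-projectively. They are special cases of separability and definability, respectively. ∎

## 7. Discussion and Future Work

Theorem 2 determines the data and combined complexity of all variants of weak separability for the four main ontology languages of [12], over the full signature. Some neighbouring questions are not answered here.

*Signature restrictions.* Theorem 3 concerns combined complexity. For a fixed ontology and signature, our results place the problem only between NExpTime and 2ExpTime. We also do not settle (Q4) for $\mathcal{ALC}$ or $\mathcal{ALCO}$. Lemma 9 walks back and forth along an edge, which has no counterpart without inverse roles. In $\mathcal{ALC}$, an element with infinitely many possible theories may have successors with only one.

*Constants and strong separability.* We have not considered constants in ontologies or separating formulas, nor strong separability under the UNA. Constants cannot be duplicated, so admitting them would require changes to both the covers and the gluing construction.
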